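\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\newcommand{\wick}[1]{{:}#1{:}}

\title{The GHS inequality for the sine-Gordon model\\
in finitely connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Griffiths--Hurst--Sherman inequality for the massless
sine-Gordon model in every finitely connected plane domain, the field being
circle-valued and zero on the boundary. It holds for every nonnegative
coupling and all $\beta<4\pi$, the full range in which Wick ordering suffices
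to define the model. The main step is a theorem on the zeros of a Coulomb
partition function, obtained by varying the conductivity of the medium. We
show that the inequality fails for $\beta>4\pi$, and that the transverse
correlations decrease with the coupling in general exactly when
$\beta\le2\pi$.
\end{abstract}

\section{Introduction}

The GHS inequality goes back to Griffiths, Hurst and Sherman \cite{GHS}. It
says that in an Ising ferromagnet with a nonnegative field the third cumulant
of the spins is nonpositive. The magnetization is therefore concave in the
field, and the truncated two-point function decreases as the field grows. The
inequality was extended to $\varphi^4$ fields in \cite{SG}, and to real spins
in an even potential whose derivative is convex on $[0,\infty)$ in \cite{EMN}.
See \cite{ABBD} for recent work on this class, which contains the sinh-Gordon
model.

For a spin $e^{i\theta}$ on the circle the field couples to $\cos\theta$. Here
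the Griffiths inequalities were proved by Ginibre \cite{Gin}, and the decrease
of the transverse correlations by Dunlop \cite{Dun} and by Kunz, Pfister and
Vuillermot \cite{KPV}. The continuum version of this system, with vortices
excluded, is the sine-Gordon model, in which $\theta$ is a free field with
action $\frac1{2\beta}\int|\nabla\theta|^2$, see \cite{Fr}, \cite{JSW},
\cite{NW}. Ginibre's inequalities were carried over to it by Park \cite{Park}
and by Fr\"ohlich and Park \cite{FP}. As far as we know, the GHS inequality for
$\cos\theta$ has remained undecided in both models. We decide it for the
massless sine-Gordon model: for every nonnegative coupling,
\[
  \langle\cos\theta(z_1);\cos\theta(z_2);\cos\theta(z_3)\rangle\le0
  \qquad\text{if }\beta<4\pi,
\]
while for $\beta>4\pi$ this is false even at zero coupling
(Theorems~\ref{T:ghs} and~\ref{T:sharp}). The lattice rotator is not covered by
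our argument.

We take four copies of the field and rotate them, as in \cite{Leb}, \cite{EM},
but we rotate the angles, as in \cite{Gin}. This reduces the problem to the
positivity of all mixed moments of sines and cosines of a free field with a
quarter of the variance. That positivity depends on $\beta$ and on the
geometry. At the threshold, in a simply connected domain, it reflects the fact
that these moments are squares of Ising correlations \cite{Dub}; see \cite{AS}
for related cluster decompositions. To go below the threshold and to allow
holes, we let the conductivity be an arbitrary matrix field of determinant at
least one. A zero of the associated partition function would survive a suitable
decrease of the conductivity, down to determinant one, where Cauchy's
determinant excludes it. The holes are then treated as regions of infinite
conductivity.

\section{Variation of the conductivity}

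Let $U$ be the unit disk. A \emph{conductivity} is a measurable field $\sigma$
of symmetric positive definite $2\times2$ matrices on $U$, with $\sigma$ and
$\sigma^{-1}$ bounded. Let $d(\sigma,\tau)$ be the least $t$ such that
$e^{-t}\sigma\le\tau\le e^t\sigma$ a.e. This metric is complete, and on its
bounded sets it is equivalent to the $L^\infty$ distance. The conductivities
with $\det\sigma\ge1$ a.e.\ form a closed set $\mathcal S$. The Green function
$g_\sigma^z=G_\sigma(\cdot,z)$ solves
$-\dv(\sigma\nabla g_\sigma^z)=2\pi\delta_z$ with zero boundary values.

We need a variational formula of the Hadamard--Schiffer type \cite{Sch} for
measurable coefficients.

\begin{lemma}\label{L:var}
For $z\ne w$, $G_\sigma(z,w)$ is symmetric in $z,w$ and continuous in $\sigma$.
If $\sigma_t=\sigma+t\eta+o(t)$ in $L^\infty$ as $t\downarrow0$, then
\begin{equation}\label{E:var}
  \frac{d}{dt}\Big|_{t=0+}G_{\sigma_t}(z,w)
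  =-\frac1{2\pi}\int_U\eta\nabla g_\sigma^z\cdot\nabla g_\sigma^w .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal A_\tau=-\dv\tau\nabla$. By Meyers' theorem \cite{Mey} there is
$p\in(2,4]$, with conjugate exponent $p'$, such that
$\mathcal A_\sigma:W_0^{1,q}(U)\to W^{-1,q}(U)$ is invertible for $q=p,p'$. The
same then holds for $\tau$ near $\sigma$, with an inverse that is continuous in
$\tau$. As $\delta_z\in W^{-1,p'}$, the function $g=g_\tau^z$ lies in
$W_0^{1,p'}$ and depends continuously on $\tau$. If $\zeta$ is smooth on
$\overline U$ and vanishes near $z$, then
\[
  \mathcal A_\tau(\zeta g)
  =-\tau\nabla\zeta\cdot\nabla g-\dv(g\,\tau\nabla\zeta).
\]
Since $p\le4$, we have $W_0^{1,p'}\subset L^p$ and $L^{p'}\subset W^{-1,p}$.
Hence $\zeta g\in W_0^{1,p}$, again continuously in $\tau$.

It follows that $\nabla g_\sigma^z\otimes\nabla g_\tau^w$ is integrable and is
continuous in $\tau$ as an element of $L^1$. After splitting by a cutoff, each
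of the two Green functions is an admissible test function in the equation of
the other. Thus
\[
  \int\sigma\nabla g_\sigma^z\cdot\nabla g_\tau^w=2\pi G_\tau(z,w),\qquad
  \int\tau\nabla g_\sigma^z\cdot\nabla g_\tau^w=2\pi G_\sigma(w,z).
\]
The case $\tau=\sigma$ gives the symmetry, and subtraction gives the rest.
\end{proof}

Fix distinct points $z_1,\dots,z_n\in U$, write $G_{jk}=G_\sigma(z_j,z_k)$, and
for $h\in\mathbb C^n$ set
\begin{equation}\label{E:Q}
  Q_\sigma(h)=\sum_{S\subset\{1,\dots,n\}}
  \exp\Big(\sum_{j\in S}h_j-2\sum_{j,k\in S,\ j<k}G_{jk}\Big).
\end{equation}

\begin{theorem}\label{T:zeros}
If $\sigma\in\mathcal S$ and $0<\Im h_j<\pi$ for all $j$, then
$Q_\sigma(h)\neq0$.
\end{theorem}

In other words, $Q_\sigma$ is a stable polynomial in the variables
$x_j=e^{h_j}$. Step 1 below is the usual argument for determinantal polynomials
\cite{BBL}. The signature condition in Step 3 is of the kind that defines the
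Lorentzian polynomials of \cite{BH}.

\begin{proof}
We use induction on $n$, the cases $n\le1$ being clear. By a \emph{zero} we
mean a zero with $0<\Im h_j<\pi$ for all $j$. We write $\psi_j=\Im h_j$ and
$\partial_j=\partial/\partial h_j$.

\smallskip
\emph{Step 1: there is no zero if $\det\sigma=1$ a.e.} The measurable Riemann
mapping theorem gives a quasiconformal map $F$ of $U$ onto itself that carries
the Dirichlet form of $\sigma$ to the standard one \cite{AIM}. With
$w_j=F(z_j)$ we therefore have
$e^{-G_{jk}}=|w_j-w_k|/|1-w_j\overline w_k|$. By Cauchy's determinant,
\[
  Q_\sigma(h)=\det\big(I+\operatorname{diag}(x)K\big),\qquad
  K_{jk}=\frac{\sqrt{(1-|w_j|^2)(1-|w_k|^2)}}{1-w_j\overline w_k}.
\]
The matrix $K$ is Hermitian and $\operatorname{diag}(x)^{-1}$ has negative
definite imaginary part. So their sum is invertible and $Q_\sigma(h)\ne0$.

\smallskip
\emph{Step 2: compactness.} For any $j$ we can write $Q_\sigma=A+x_jB$. Here
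$A$ is the function (\ref{E:Q}) for the other $n-1$ points, and $B$ is the same
function at the arguments $h_k-2G_{jk}$. By induction $A,B\ne0$. In particular
$\partial_jQ_\sigma=x_jB\ne0$.

Suppose that $\epsilon\le\psi_j\le\pi-\epsilon$ for all $j$, and let
$s=\sin(\epsilon/2)$. We claim that the function $Q$ of any $k<n$ points
satisfies
\begin{equation}\label{E:sector}
  s^kQ(\Re h)\le|Q(h)|\le Q(\Re h).
\end{equation}
Indeed, decompose $Q=A'+xB'$ in the same way. It does not vanish for
$\Im x>0$, so $\Im(A'/B')\ge0$. The angle between $A'/B'$ and $x$ is then at
most $\pi-\epsilon$. Hence $|Q|\ge s(|A'|+|x||B'|)$, and (\ref{E:sector})
follows by induction on $k$. At a zero of $Q_\sigma$ we have $|x_j|=|A/B|$, so
(\ref{E:sector}) gives
\begin{equation}\label{E:bound}
  |\Re h_j|\le(n-1)\ln(1/s)+2\sum_{k\ne j}|G_{jk}|.
\end{equation}

Let $u(\psi)=\ln\psi+n\ln(\pi-\psi)$, and define
\[
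  \Theta(\sigma)=\sup\Big\{\sum_ju(\Im h_j):h\text{ is a zero of }Q_\sigma\Big\},
\]
with $\sup\emptyset=-\infty$. The function $u$ is bounded above and tends to
$-\infty$ at $0$ and $\pi$. By (\ref{E:bound}) and Lemma~\ref{L:var}, the
supremum is attained whenever there is a zero, and $\Theta$ is upper
semicontinuous on $\mathcal S$.

\smallskip
\emph{Step 3: an extremal zero.} Let $h$ attain $\Theta(\sigma)$, and write
$Q=Q_\sigma$. Near $h$ the zero set is the graph of a holomorphic function
$h_n(h_1,\dots,h_{n-1})$. Put $\nu_j=u'(\psi_j)$ and
$\lambda=\nu_n/\partial_nQ$. Moving $h_j$, $j<n$, by $\zeta\in\mathbb C$ along
this graph changes $\sum u(\psi_k)$ to first order by
$\Im((\nu_j-\lambda\partial_jQ)\zeta)$. Therefore
\begin{equation}\label{E:lagrange}
  \lambda\,\partial_jQ=\nu_j\in\mathbb R,\qquad 1\le j\le n.
\end{equation}
If $\lambda=0$, then all $\psi_j$ equal $\pi/(n+1)$, the only critical point of
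$u$. The terms of (\ref{E:Q}) then have arguments in $[0,n\pi/(n+1)]$ and cannot
add up to zero. So $\lambda\ne0$.

Set $M_{jk}=-\Im(\lambda\,\partial_j\partial_kQ)$. Since
$\partial_j^2Q=\partial_jQ$, (\ref{E:lagrange}) gives $M_{jj}=0$. We claim that
\begin{equation}\label{E:signature}
  \sum_{j\ne k}M_{jk}v_jv_k\le0\qquad
  \text{if }v\in\mathbb R^n\text{ and }\sum_j\nu_jv_j=0 .
\end{equation}
For such $v$ we have $\sum v_j\partial_jQ=0$. So there is a curve of zeros
$h+tv+(0,\dots,0,r(t))$, $t$ real, with $r(0)=r'(0)=0$ and
$r''(0)\,\partial_nQ=-\sum_{j,k}v_jv_k\,\partial_j\partial_kQ$. Along it
$\psi_1,\dots,\psi_{n-1}$ are constant. The second derivative of
$\sum u(\psi_k)$ at $t=0$ is thus
\[
  \nu_n\Im r''(0)=\Im\big(\lambda\,r''(0)\,\partial_nQ\big)
  =\sum_{j,k}M_{jk}v_jv_k,
\]
and it is nonpositive by maximality.

\smallskip
\emph{Step 4: the variation.} Suppose that $Q_\sigma$ has a zero for some
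$\sigma\in\mathcal S$. Let $\ell(\sigma)=\|\ln\det\sigma\|_\infty$. The function
$\Psi=\Theta-2\ell$ on the complete space $\mathcal S$ is upper semicontinuous,
bounded above, and not identically $-\infty$. By Ekeland's principle \cite{Ek}
there is $\sigma\in\mathcal S$ with $\Psi(\sigma)>-\infty$ and
\begin{equation}\label{E:ekeland}
  \Psi(\tau)\le\Psi(\sigma)+d(\sigma,\tau)\qquad
  \text{for all }\tau\in\mathcal S.
\end{equation}
By Step 1, $\ell=\ell(\sigma)>0$. Take $h,\nu,\lambda,M$ for this $\sigma$ as in
Step 3.

We lower the conductivity along the level lines of
$g=\sum\nu_jg_\sigma^{z_j}$. Choose a measurable vector field $b$ with
$b\cdot\nabla g=0$ and $b^T\sigma^{-1}b=1$ a.e. Put
$\chi=\ell^{-1}\ln\det\sigma\in[0,1]$ and
\[
  \sigma_t=\sigma-(1-e^{-t\chi})\,bb^T,\qquad 0\le t\le\ell .
\]
Then $e^{-t}\sigma\le\sigma_t\le\sigma$ and
$\ln\det\sigma_t=(1-t/\ell)\ln\det\sigma$. Hence
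\begin{equation}\label{E:path}
  \sigma_t\in\mathcal S,\qquad d(\sigma,\sigma_t)\le t,\qquad
  \ell(\sigma_t)=\ell-t .
\end{equation}
Let a dot denote the right derivative at $t=0$. The functions
$v_j=b\cdot\nabla g_\sigma^{z_j}$ satisfy $\sum\nu_jv_j=0$ a.e. By
(\ref{E:var}) and (\ref{E:signature}),
\[
  \sum_{j\ne k}M_{jk}\dot G_{jk}
  =\frac1{2\pi}\int_U\chi\sum_{j\ne k}M_{jk}v_jv_k\le0 .
\]
Keep $h_1,\dots,h_{n-1}$ fixed and solve $Q_{\sigma_t}=0$ for $h_n(t)$ near
$h_n$. Differentiating (\ref{E:Q}) gives
$\dot h_n\,\partial_nQ=\sum_{j\ne k}\dot G_{jk}\,\partial_j\partial_kQ$, so that
\[
  \nu_n\Im\dot h_n=\Im\big(\lambda\,\dot h_n\,\partial_nQ\big)
  =-\sum_{j\ne k}M_{jk}\dot G_{jk}\ge0 .
\]
Thus $\Theta(\sigma_t)\ge\Theta(\sigma)-o(t)$. By (\ref{E:path}) we get
$\Psi(\sigma_t)\ge\Psi(\sigma)+2t-o(t)$, which contradicts (\ref{E:ekeland}).
\end{proof}

For a real symmetric array $C=(C_{jk})_{j\ne k}$ and $A\subset\{1,\dots,n\}$,
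define
\[
  \Phi_A(C)=2^{-n}\sum_{q\in\{\pm1\}^n}\ \prod_{j\in A}(-iq_j)\,
  \exp\Big(-\sum_{j<k}q_jq_kC_{jk}\Big).
\]
This number is real, by the symmetry $q\to-q$. If $\alpha$ is a centered
Gaussian vector with $\E\alpha_j\alpha_k=C_{jk}$ for $j\ne k$, then
\begin{equation}\label{E:gauss}
  \E\prod_{j\in A}\sin\alpha_j\prod_{j\notin A}\cos\alpha_j
  =e^{-\frac12\sum_j\E\alpha_j^2}\,\Phi_A(C).
\end{equation}
The next statement is an instance of the same-phase property of \cite{COSW}.

\begin{corollary}\label{C:sign}
If $\sigma\in\mathcal S$ and $C_{jk}=\frac12G_\sigma(z_j,z_k)$, then
$\Phi_A(C)\ge0$ for every $A$.
\end{corollary}

\begin{proof}
Let $R(t)=\sum_A\Phi_A(C)\prod_{j\in A}t_j$. Summing over $S=\{j:q_j=-1\}$ we
find
\[
  R(t)=2^{-n}e^{-\sum_{j<k}C_{jk}}\prod_j(1-it_j)\;Q_\sigma(h),\qquad
  h_j=\sum_{k\ne j}G_{jk}+2i\arctan t_j .
\]
By Theorem~\ref{T:zeros} the real polynomial $R$ has no zero in
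$(0,\infty)^n$. Since $R(0)>0$, it is positive there. Now put $t_j=T$ for
$j\in A$ and $t_j=1/T$ otherwise. As $T\to\infty$, $T^{-|A|}R(t)$ tends to
$\Phi_A(C)$.
\end{proof}

\section{Sine-Gordon field}

The objects in this section are conformally invariant. By Koebe's theorem, a
domain bounded by finitely many disjoint nondegenerate continua may therefore
be taken in the form $D=U\setminus(K_1\cup\dots\cup K_N)$, where $N\ge0$ and
the $K_a\subset U$ are disjoint closed disks. Let $G$ be the Green function of
$D$, with singularity $-\ln|z-w|$, and let $\omega=(\omega_1,\dots,\omega_N)$ be
the harmonic measures of the holes. We extend $G$ by zero to the holes, and
$\omega_a$ by its boundary values. Set
\[
  \bP_{ab}=\frac1{2\pi}\int_D\nabla\omega_a\cdot\nabla\omega_b,\qquad
  \widehat G(z,w)=G(z,w)+\omega(z)\cdot\bP^{-1}\omega(w).
\]
This classical combination of the Green function, the harmonic measures and the
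period matrix also underlies the Komatu--Loewner equation \cite{BF}.

\begin{lemma}\label{L:holes}
Let $z_1,\dots,z_n$ be distinct points of $U\setminus\partial D$, let
$0<c\le\frac12$, and let $C_{jk}=c\,\widehat G(z_j,z_k)$. Then $\Phi_A(C)\ge0$
for every $A$.
\end{lemma}

\begin{proof}
For $L\ge1$ let $\sigma_L=I$ on $D$ and $\sigma_L=LI$ on the holes. Then
$\sigma_L/(2c)$ belongs to $\mathcal S$ and has Green function
$2cG_{\sigma_L}$. By Corollary~\ref{C:sign} it suffices to show that
$G_{\sigma_L}(z_j,z_k)\to\widehat G(z_j,z_k)$ as $L\to\infty$, for $j\neq k$.

Take disjoint closed disks about the $z_j$ in $U\setminus\partial D$, and let
$\mu_j$ be the uniform probability measures on their boundaries. By the mean
value property, $G_{\sigma_L}(z_j,z_k)=\int y_L\,d\mu_j$, where
$y_L\in H_0^1(U)$ solves
\[
  \frac1{2\pi}\int_U\sigma_L\nabla y_L\cdot\nabla v=\int v\,d\mu_k,
  \qquad v\in H_0^1(U).
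\]
The choice $v=y_L$ shows that $\int\sigma_L\nabla y_L\cdot\nabla y_L$ stays
bounded. So $y_L$ is bounded in $H_0^1(U)$, and any weak limit point $y$ lies in
the subspace $\mathcal H$ of functions that are constant on each hole. Moreover
$\frac1{2\pi}\int\nabla y\cdot\nabla v=\int v\,d\mu_k$ for all
$v\in\mathcal H$. Now $\mathcal H$ is the orthogonal sum of $H_0^1(D)$ and the
span of the $\omega_a$. Hence $y=\int\widehat G(\cdot,w)\,d\mu_k(w)$, and
$\int y\,d\mu_j=\widehat G(z_j,z_k)$.
\end{proof}

Let $0<\beta<4\pi$ and $J=\beta/(2\pi)$. The circle-valued free field with zero
boundary values is
\[
  \theta=\varphi+\xi\cdot\omega .
\]
Here $\varphi$ is the Gaussian field with covariance $JG$, and $\xi$ is an
independent random point of $2\pi\mathbb Z^N$ with weights proportional to
$\exp(-\xi\cdot\bP\xi/(2J))$. For simply connected $D$ we have
$\theta=\varphi$.

In what follows, \emph{test functions} are nonnegative elements of
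$C_c^\infty(D)$. For a test function $f$, define real variables $X(f)$ and
$Y(f)$, the smeared cosine and sine of $\theta$, by
\[
  X(f)+iY(f)=\int_Df\,e^{i\xi\cdot\omega}\,\wick{e^{i\varphi}} .
\]
We recall from \cite{Fr} and \cite[Theorems 1.1 and 1.3]{JSW} that for $J<2$ the
Wick exponential $\wick{e^{i\varphi}}$ exists as a random distribution, and that
its integrals against functions in $C_c^\infty(D)$ have all exponential moments.
(By a partition of unity it is enough to know this in small disks.) For
$q_j=\pm1$ the moments are the Coulomb integrals
\begin{equation}\label{E:moments}
  \E\Big[\prod_{j=1}^n\big(X(f_j)+iq_jY(f_j)\big)\,\Big|\,\xi\Big]
  =\int_{D^n}e^{-J\sum_{j<k}q_jq_kG(z_j,z_k)}
  \prod_jf_j(z_j)\,e^{iq_j\xi\cdot\omega(z_j)}\,d^2z_j .
\end{equation}
This formula holds for every $\xi\in\mathbb R^N$, and its modulus is at most its
value at $\xi=0$. So the exponential moments are bounded uniformly in $\xi$.

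The sine-Gordon expectation with coupling $m$, a test function, is
\[
  \langle F\rangle_m=\E\big[Fe^{X(m)}\big]\big/\E\big[e^{X(m)}\big].
\]
Semicolons denote joint cumulants.

\begin{theorem}[GHS inequality]\label{T:ghs}
If $0<\beta<4\pi$, then for all test functions $m,f_1,f_2,f_3$,
\[
  \langle X(f_1);X(f_2);X(f_3)\rangle_m\le0 .
\]
\end{theorem}

\begin{proof}
We first let $\xi$ be Gaussian on $\mathbb R^N$ with covariance $J\bP^{-1}$, so
that $\theta$ is Gaussian with covariance $J\widehat G$. Let $\mathcal V$
consist of the variables $X(f)$, $f$ a test function, and the variables
$\cos\xi_a$. Take four independent copies of $(\varphi,\xi)$. For a variable $V$
with copies $V^1,\dots,V^4$, put
\[
  V^{[0]}=\sum_{r=1}^4V^r,\qquad
  V^{[l]}=-\sum_{r=1}^4\varepsilon_{rl}V^r\quad(l=1,2,3),\qquad
  (\varepsilon_{rl})=
  \begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},
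\]
where the columns are numbered $l=0,\dots,3$. We claim that
\begin{equation}\label{E:cone}
  \E\prod_{j=1}^nV_j^{[l_j]}\ge0\qquad
  \text{for all }V_j\in\mathcal V\text{ and }l_j\in\{0,1,2,3\}.
\end{equation}

If $V_j=\cos\xi_a$, fix a point $z_j$ in the interior of $K_a$, with different
points for different $j$. If $V_j=X(f_j)$, let $z_j$ be an integration variable
with weight $f_j$. Expand the product into copies and charges, use
(\ref{E:moments}), and average over $\xi$. Each term contains the factor
$e^{-Jq_jq_k\widehat G(z_j,z_k)}$ for every pair $j<k$ in the same copy. It also
contains the factor $\prod_je^{-\frac J2\omega(z_j)\cdot\bP^{-1}\omega(z_j)}$,
which is the same for all terms. For distinct $z_j$, the integrand in
(\ref{E:cone}) is therefore a nonnegative multiple of
\begin{equation}\label{E:finite}
  \E\prod_j(\cos\vartheta_j)^{[l_j]} .
\end{equation}
Here $\vartheta$ is a centered Gaussian vector with covariances
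$J\widehat G(z_j,z_k)$ off the diagonal, and with variances chosen so large that
it exists.

Write the four copies of $\vartheta$ as
$\vartheta^r=\sum_l\varepsilon_{rl}\alpha^l$. The columns of $\varepsilon$ are
orthogonal, so $\alpha^0,\dots,\alpha^3$ are independent, and each has a quarter
of the covariance of $\vartheta$. Fix $j$, and let $c_l=\cos\alpha_j^l$ and
$s_l=\sin\alpha_j^l$. From
$\cos\vartheta_j^r=\Re\prod_l(c_l+i\varepsilon_{rl}s_l)$ and
$\varepsilon_{r1}\varepsilon_{r2}\varepsilon_{r3}=1$ we obtain
\[
  (\cos\vartheta_j)^{[0]}=4(c_0c_1c_2c_3+s_0s_1s_2s_3),\qquad
  (\cos\vartheta_j)^{[l]}=4(s_0s_lc_{l'}c_{l''}+c_0c_ls_{l'}s_{l''}),
\]
where $\{l,l',l''\}=\{1,2,3\}$. So (\ref{E:finite}) is a sum, with positive
coefficients, of products of four expectations (\ref{E:gauss}) with
$C=\frac J4\widehat G$. Since $J/4\le\frac12$, Lemma~\ref{L:holes} proves
(\ref{E:cone}).

Now let $H\ge0$ and $W=X(m)+H\sum_a\cos\xi_a$. Expanding the exponential in its
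power series, we get from (\ref{E:cone})
\begin{equation}\label{E:replica}
  \E\Big[X(f_1)^{[1]}X(f_2)^{[2]}X(f_3)^{[3]}\,e^{W^{[0]}}\Big]\ge0 .
\end{equation}
Under the normalized weight $e^{W^{[0]}}$ the four copies are independent, each
weighted by $e^W$. The columns $l=1,2,3$ of $\varepsilon$ sum to zero, so we may
center each $X(f_l)$. Only the terms with all three factors in one copy then
remain. Hence the left side of (\ref{E:replica}) equals $-4(\E e^W)^4$ times the
joint cumulant of $X(f_1),X(f_2),X(f_3)$ under the weight $e^W$. This cumulant
is thus nonpositive.

Finally let $H\to\infty$. If $F$ is a polynomial in the $X(f)$ and $Y(f)$, then
$\E[Fe^{X(m)}\mid\xi]$ is bounded and continuous in $\xi$, because by
(\ref{E:moments}) its series converges uniformly. Its product with
$e^{-\xi\cdot\bP\xi/(2J)}$, summed over the translates of $\xi$ by
$2\pi\mathbb Z^N$, is a continuous function on the torus
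$(\mathbb R/2\pi\mathbb Z)^N$. On this torus the normalized weight
$\exp(H\sum_a\cos\xi_a)$ tends to the point mass at $0$. So the expectation of
$F$ under the weight $e^W$ tends to $\langle F\rangle_m$, and the inequality
passes to the limit.
\end{proof}

\begin{corollary}
Let $0<\beta<4\pi$, and let $m,m',f,f'$ be test functions. Then
$\langle X(f)\rangle_{m+tm'}$ is nondecreasing and concave in $t\ge0$, and
\[
  0\le\langle X(f);X(f')\rangle_{m+m'}\le\langle X(f);X(f')\rangle_m .
\]
Moreover, for $t\ge0$ we have the following bound, uniform in $m$:
\[
  \ln\big\langle e^{tX(f)}\big\rangle_m
  \le t\langle X(f)\rangle_m+\tfrac12t^2\langle X(f);X(f)\rangle_0 .
\]
\end{corollary}

\begin{proof}
Replacing the three factors in (\ref{E:replica}) by $X(f)^{[1]}X(f')^{[1]}$
gives Ginibre's inequality $\langle X(f);X(f')\rangle_m\ge0$. Differentiating a
cumulant with respect to the coupling in the direction $m'$ inserts $X(m')$.
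With Theorem~\ref{T:ghs} this gives the first two statements. For the last one,
note that the second derivative of its left side is
$\langle X(f);X(f)\rangle_{m+tf}\le\langle X(f);X(f)\rangle_0$.
\end{proof}

With two copies we obtain the analogue of the inequality of \cite{Dun},
\cite{KPV}, on half the range.

\begin{theorem}\label{T:transverse}
If $0<\beta\le2\pi$, then for all test functions $m,f,f_1,\dots,f_k$,
\[
  \langle Y(f_1)\cdots Y(f_k);X(f)\rangle_m\le0 .
\]
\end{theorem}

\begin{proof}
Follow the proof of Theorem~\ref{T:ghs} with two copies,
$\vartheta^1=\alpha+\alpha'$ and $\vartheta^2=\alpha-\alpha'$. The vectors
$\alpha,\alpha'$ are independent, with off-diagonal covariance
$\frac J2\widehat G$, and $J/2\le\frac12$. Let $c,s$ and $c',s'$ be their cosines
and sines. The variables $X^1+X^2$, $X^2-X^1$, $Y^1+Y^2$ and $Y^1-Y^2$
correspond to $2cc'$, $2ss'$, $2sc'$ and $2cs'$, and $\cos\xi_a^1+\cos\xi_a^2$
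corresponds to $2cc'$. By Lemma~\ref{L:holes} all their mixed moments are
nonnegative.

Put $F=\prod_jY(f_j)$. Then $F^1-F^2$ is a polynomial with nonnegative
coefficients in the variables $Y^1(f_j)\pm Y^2(f_j)$. Hence
\[
  \E\Big[(F^1-F^2)\big(X^2(f)-X^1(f)\big)e^{W^1+W^2}\Big]\ge0 .
\]
The left side is $-2(\E e^W)^2$ times the covariance of $F$ and $X(f)$ under the
weight $e^W$. It remains to let $H\to\infty$.
\end{proof}

For $m=0$ and test functions with disjoint supports, (\ref{E:moments}) defines
the correlations for every $\beta>0$. In this sense neither threshold can be
raised.

\begin{theorem}\label{T:sharp}
Let $D=U$ and $m=0$. The inequality of Theorem~\ref{T:ghs} fails for every
$\beta>4\pi$, and that of Theorem~\ref{T:transverse} fails for every
$\beta>2\pi$.
\end{theorem}

\begin{proof}
Consider three points with $JG(z_1,z_2)=JG(z_2,z_3)=x$ and $JG(z_1,z_3)=y$. By
(\ref{E:moments}), the kernels of $\langle X;X;X\rangle_0$ and
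$\langle YY;X\rangle_0$ at $(z_1,z_2,z_3)$ are, respectively,
\begin{equation}\label{E:three}
  (\cosh x-1)\big(e^{-y}(1+\cosh x)-2\big),\qquad
  \sinh x\,\big(e^{-y}\cosh x-1\big).
\end{equation}
For the points $-s,0,s$ we have $x=J\ln\frac1s$ and $y=J\ln\frac{1+s^2}{2s}$. As
$s\downarrow0$, $e^{-y}\to0$ and $e^{-y}\cosh x\to2^{J-1}$. So for small $s$ the
first kernel is positive if $J>2$, and the second is positive if $J>1$. Now take
test functions concentrated near the three points.
\end{proof}

\begin{remark}
In a multiply connected domain it matters that the field is circle-valued. If
one sets $\xi=0$, the GHS inequality fails for every $\beta>0$. To see this,
take the annulus $e^{-L}<|z|<1$ and the points $z_j=e^{-jL/4}$. The Fourier
expansion of the Green function gives $x=JL/8+o(1)$ and $y=JL/16+o(1)$ as
$L\to\infty$. So the first kernel in (\ref{E:three}) is positive for large $L$.
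\end{remark}

\begin{remark}
The GHS inequality for the lattice rotator remains open. Once vortices are
present, the four rotated fields $\alpha^l$ are no longer independent.
\end{remark}

\end{document}
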